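\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Witt}{\mathrm{Witt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Higher signatures of Witt spaces]
{Higher signatures of Witt spaces.\\ A proof by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albin, Leichtnam, Mazzeo and Piazza proved that the higher signatures of a Witt space are stratified homotopy invariants if the assembly map in K-theory is rationally injective. We give a short proof. By the cone formula, the diagonal of the regular part extends over the singular simplices of a triangulation with no obstruction and no ambiguity. This produces a symmetric signature whose invariance properties follow from uniqueness, and Siegel's computation of Witt bordism then reduces the theorem to closed manifolds. We use no analysis on the singular space, no K\"unneth theorem for intersection homology and no previously known duality theorem for Witt spaces. The proof applies to smoothly stratified and to PL Witt spaces, and to continuous stratified homotopy equivalences.
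\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a closed oriented Witt space of dimension $n$, let $\Gamma$ be a countable group and let $r:X\to B\Gamma$ be continuous. Pairing $r_*L_*(X)$ with the rational cohomology of $B\Gamma$ gives the higher signatures of $(X,r)$. The main theorem of Albin, Leichtnam, Mazzeo and Piazza \cite{ALMP} says that these numbers are stratified homotopy invariants whenever the assembly map $\beta:K_*(B\Gamma)\to K_*(C^*_r\Gamma)$ is rationally injective. We reprove it by establishing the following list of statements:

\begin{enumerate}
\item the diagonal of the regular part of $X$ extends, uniquely up to homology, to a \emph{diagonal cycle} made of intersection chains in the open stars of a triangulation;
\item this cycle induces Poincar\'e duality over $\bbQ\Gamma$ and so defines a class $\sigma(X,r)\in L^n(\bbQ\Gamma)$, which is Mishchenko's symmetric signature if $X$ is a smooth manifold;
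\item $\sigma(X,r)$ is a stratified homotopy invariant;
\item $\sigma(X,r)$ is a Witt bordism invariant;
\item if $\beta$ is rationally injective, the higher signatures are stratified homotopy invariants.
\end{enumerate}

Item (1) is the point of the paper. The open star of a simplex of codimension $k\ge2$ has middle intersection homology only in degrees $\le (k-2)/2$. The tensor square of its chain complex therefore has homology only in degrees $\le k-2$. The obstruction to extending the diagonal over the simplex lies in degree $k-1$ and the ambiguity lies in degree $k$, so both vanish.

The proof in \cite{ALMP} is analytic. It uses a parametrix construction for the signature operator on $X$, a stratified version of the Hilsum--Skandalis argument, and the theorem of Cheeger and Moscovici--Wu on the Chern character of that operator. A topological symmetric signature for Witt spaces was outlined by Cappell, Shaneson and Weinberger \cite{CSW} and by Banagl \cite{Banagl}. Friedman and McClure \cite{FM} constructed one in detail, on the intersection chains of the covering space, and proved (3) and (4) for it. Theirs is the work closest to this paper and, combined with a bordism argument of Weinberger recorded in \cite{ALMP}, it is the most economical earlier route to (5) that we know. It obtains the diagonal from a K\"unneth theorem for intersection homology with product perversities \cite{Kunneth}, and duality from the theory of cup and cap products of \cite{FMcup}, extended to coverings and to spaces with boundary. The count above replaces all of this. Banagl, Laures and McClure \cite{BLM} build on \cite{FM} to treat IP-spaces by means of Quinn spectra. Higson and Xie \cite{HX} give another approach, through filtered simplicial chains and controlled Poincar\'e complexes.

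Several ideas below are borrowed. The final reduction to manifolds is Weinberger's argument. The dimension count is a chain-level relative of the way Goresky and MacPherson extend sheaf pairings across strata, and our induction for duality follows the pattern of their axiomatic characterization of the intersection sheaf \cite{GM2}. Storing Poincar\'e data on the simplices of a triangulation is an idea of Ranicki and Weiss \cite{RW,Ranicki}. Our contribution is to apply the count to singular intersection chains on open stars. There it is natural for continuous maps, so that one uniqueness statement gives homotopy invariance, bordism invariance and the comparison with manifolds.

\section{Intersection chains on open stars}\label{sec:chains}

\subsection{Witt spaces and stratified maps}

Chains and homology have rational coefficients. Stratified pseudomanifolds are as in \cite{GM2}; in particular they have no strata of codimension one. We write $c(x)$ for the codimension of the stratum containing $x$. A singular $i$-simplex is \emph{allowable} if, for each $k\geq2$, the preimage of $\{c\ge k\}$ lies in the skeleton of $\Delta^i$ of dimension $i-k+\lfloor (k-2)/2\rfloor$. Let $I(X)$ be the complex of those singular chains which, together with their boundaries, are combinations of allowable simplices. Its homology is $IH_*(X)$. The space $X$ is \emph{Witt} if $IH_l(L)=0$ for every link $L$ of dimension $2l>0$.

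A \emph{closed Witt space} is a compact one, without boundary, with a triangulation in which the strata are unions of open simplices. This includes the PL Witt spaces of \cite{Siegel} and, by \cite{Goresky,Verona}, the smoothly stratified ones of \cite{ALMP}. The triangulation gives a second, finer stratification, whose singular strata are the open simplices of codimension $\ge2$. We call it the \emph{skeletal} stratification.

A \emph{stratified homotopy equivalence} is a homotopy equivalence in the category of continuous maps that preserve $c$; the homotopies are also required to preserve $c$. A map $f:X'\to X$ of closed oriented Witt spaces has \emph{degree one} if $f_*[X']=[X]$.

We use four textbook facts; see \cite{King} or \cite[Chapters 4 and 5]{Friedman} for the first three, and \cite[\S5.6]{GM2} for the last.

\begin{itemize}
\item[(H1)] A map with $c(f(x))\le c(x)$ for all $x$ induces a chain map on $I$. Maps that are homotopic through $c$-preserving maps agree on $IH_*$. The identity map from a stratification to a coarser one is an isomorphism on $IH_*$.
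\item[(H2)] For open sets $U,V$, the inclusion $I(U)+I(V)\subset I(U\cup V)$ is a quasi-isomorphism.
\item[(H3)] Let $L$ be compact of dimension $k-1\geq1$, with open cone $cL$. Then $IH_*(L)$ is finite dimensional. The group $IH_i(\bbR^d\times cL)$ is zero for $2i\ge k$. For $2i<k$, the inclusion of the complement of $\bbR^d\times\{\text{vertex}\}$ identifies it with $IH_i(L)$.
\item[(H4)] The Witt condition does not depend on the stratification.
\end{itemize}

\subsection{Witt domains}

Let $K$ be a finite simplicial complex. Simplices are regarded as open, and $U_\tau$ denotes the open star of $\tau$. It is contractible, and it is the intersection of the open stars of the vertices of $\tau$.

A \emph{Witt domain} is an open union $O$ of simplices of $K$, equipped with the structure of an oriented Witt space whose strata are unions of simplices, and with a Galois $\Gamma$-covering $\wt O\to O$. A closed oriented Witt space $X$ with a map $r:X\to B\Gamma$ is a Witt domain, with $\wt X=r^*E\Gamma$. Any open union of simplices in a Witt domain is again a Witt domain.

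Let $O$ have dimension $n$, and give its $n$-simplices the orientation of $O$. If $\tau\subset O$ has codimension $\le1$, then $U_\tau$ lies in the regular part. For the other simplices we have the following.

\begin{lemma}\label{lem:local}
Let $\tau\subset O$ have codimension $k\ge2$. Then $IH_*(U_\tau)$ is finite dimensional, and
\begin{itemize}
\item[a)] $IH_i(U_\tau)=0$ for $2i\ge k-1$;
\item[b)] $IH_i(U_\tau\setminus\tau)\to IH_i(U_\tau)$ is an isomorphism for $2i\le k-1$.
\end{itemize}
\end{lemma}

\begin{proof}
By (H1) and (H4) we may use the skeletal stratification. Then $U_\tau\cong\tau\times cL$, where $L$ is the link of $\tau$. Everything follows from (H3), except the case $2i=k-1$ of a), which is the Witt condition.
\end{proof}

\subsection{Chains over the group ring}

Put $R=\bbQ\Gamma$. For complexes $C,D$ of left $R$-modules, $C\otimes_\Gamma D$ denotes the coinvariants of $C\otimes D$ under the diagonal action, and $C^\vee=\Hom_R(C,R)$. A quasi-isomorphism between non-negatively graded complexes of free $R$-modules is a chain equivalence, so it is preserved by these two operations. Such a complex is \emph{homotopy finite} if it is equivalent to a bounded complex of finitely generated free modules.

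Fix a free resolution $E$ of the trivial $R$-module $\bbQ$. For an open set $U\subset O$ with preimage $\wt U\subset\wt O$, set
\[
P(U)=I(\wt U)\otimes E,\qquad Q(U)=P(U)\otimes_\Gamma P(U).
\]
With the diagonal action $P(U)$ is free over $R$, which is the only purpose of $E$. Its homology is $IH_*(\wt U)$. The covering is trivial over $U_\tau$, so for open $V\subset U_\tau$ we have an equivalence $P(V)\simeq R\otimes I(V)$, natural in $V$. Hence
\begin{equation}\label{eq:trivial}
\begin{gathered}
H_i(P(V))\cong R\otimes IH_i(V),\qquad H^i(P(V)^\vee)\cong\Hom_\bbQ(IH_i(V),R),\\
H_*(Q(V))\cong R\otimes IH_*(V)\otimes IH_*(V).
\end{gathered}
\end{equation}

For a functor $F$ from open sets to chain complexes, such as $P$ or $Q$, define
\[
C(O;F)=\bigoplus_{\tau\subset O}\tau\otimes F(U_\tau),\qquad
\pa(\tau\otimes a)=\pa\tau\otimes a+(-1)^{\dim\tau}\tau\otimes\pa a .
\]
Here faces outside $O$ are dropped, and a face $\rho$ of $\tau$ receives $a$ through the inclusion $U_\tau\subset U_\rho$. If $O'\subset O$ is an open union of simplices, dropping the simplices outside $O'$ is a surjective chain map $C(O;F)\to C(O';F)$, which we call restriction.

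If open sets $V_w$ have union $V$ and finite nerve $L$, put $V_\rho=\bigcap_{w\in\rho}V_w$. Summing the coefficients of the vertices gives a chain map
\[
\eps:\bigoplus_{\rho\in L}\rho\otimes F(V_\rho)\longrightarrow F(V).
\]
For a closed Witt space $X$, covered by the stars of its vertices, this is a map $\eps:C(X;F)\to F(X)$.

\begin{lemma}\label{lem:cech}
For $F=P$ the map $\eps$ is a chain equivalence. If every $V_\rho$ is the open star of a simplex of $O$, then $P(V)$ is homotopy finite.
\end{lemma}

\begin{proof}
The first statement is the Mayer--Vietoris principle; it follows from (H2) by induction on the number of open sets. For the second, filter the source of $\eps$ by $\dim\rho$. The quotients are homotopy finite by \eqref{eq:trivial} and Lemma \ref{lem:local}, and mapping cones preserve homotopy finiteness.
\end{proof}

\section{The symmetric signature}\label{sec:signature}

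\subsection{The closed manifold case}

We recall the definitions of \cite{Mishchenko} and \cite[\S1]{Ranicki}, in the form they take when $2$ is invertible. Let $T$ be the transposition of $C\otimes_\Gamma C$, with the Koszul sign. For $\xi\in C^\vee$, the slant product is $(x\otimes y)/\xi=\pm\overline{\xi(y)}\,x$, where the bar is the involution $\gamma\mapsto\gamma^{-1}$ of $R$ and the sign is again the Koszul sign.

An $n$-dimensional \emph{symmetric Poincar\'e complex} is a homotopy finite complex $C$ with a $T$-invariant class $[\phi]\in H_n(C\otimes_\Gamma C)$ such that $\xi\mapsto\phi/\xi$ induces isomorphisms $H^i(C^\vee)\to H_{n-i}(C)$. It has a class in the group $L^n(R)$. This class is additive under direct sums and changes sign with $\phi$. It is unchanged by chain equivalences that preserve $[\phi]$. It vanishes if $(C,\phi)$ is the boundary of a \emph{Poincar\'e pair}. Such a pair consists of a map $C\to D$ to a homotopy finite complex, a $T$-invariant representative $\phi$, and a $T$-invariant chain $\Phi\in(D\otimes_\Gamma D)_{n+1}$ whose boundary is the image of $\phi$, such that the slant product with $(\Phi,\phi)$ is a quasi-isomorphism from $D^\vee$ to $\Cone(C\to D)$.

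Let $M$ be a closed oriented manifold with a map to $B\Gamma$, and let $S$ denote singular chains. The Alexander--Whitney diagonal induces
\begin{equation}\label{eq:AW}
\Delta:S(U)=S(\wt U)_\Gamma\longrightarrow S(\wt U)\otimes_\Gamma S(\wt U),
\end{equation}
naturally in the open set $U\subset M$. Mishchenko's symmetric signature is the class of $(S(\wt M),\Delta[M])$.

\subsection{The diagonal cycle of a Witt domain}

Let $O$ be a Witt domain of dimension $n$, and let $\tau\subset O$ have codimension $\le1$. By \eqref{eq:trivial} the homology of $Q(U_\tau)$ is concentrated in degree $0$. It contains the element
\[
\delta=[x]\otimes[x],\qquad x\in\wt U_\tau .
\]
This does not depend on the point $x$, because $\Gamma$ permutes the components of $\wt U_\tau$ transitively. It is fixed by $T$ and preserved by inclusions of such stars.

\begin{definition}
A diagonal cycle on $O$ is a cycle $z=\sum_\tau\tau\otimes z_\tau$ of degree $n$ in $C(O;Q)$ such that $z_\tau$ represents $\delta$ for every $n$-simplex $\tau$.
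\end{definition}

\begin{proposition}\label{prop:diagonal}
Every Witt domain has a $T$-invariant diagonal cycle, and any two diagonal cycles are homologous.
\end{proposition}

\begin{proof}
Let $C=C(O;Q)$, and let $C'$ be the subcomplex spanned by the simplices of codimension $\geq2$. If $\tau$ has codimension $k\ge2$, then $Q(U_\tau)$ has homology only in degrees $\le k-2$, by \eqref{eq:trivial} and Lemma \ref{lem:local}\,a). So $\tau\otimes Q(U_\tau)$ has homology only in degrees $\le n-2$. Filtering by $\dim\tau$, we see that the same holds for $C'$. Thus $H_n(C)\cong H_n(C/C')$.

The coefficients of the remaining simplices have homology only in degree $0$. Taking the coefficients of the $n$-simplices therefore identifies $H_n(C)$ with the kernel of
\[
\pa:\bigoplus_{\dim\tau=n}\tau\otimes H_0(Q(U_\tau))\longrightarrow
\bigoplus_{\dim\rho=n-1}\rho\otimes H_0(Q(U_\rho)).
\]
Since $O$ is oriented, $\sum_\tau\tau\otimes\delta$ lies in this kernel. This proves existence and uniqueness. If $z$ is a diagonal cycle, then $\frac12(z+Tz)$ is an invariant one.
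\end{proof}

\subsection{Poincar\'e duality}

Including the second factor of each $Q(U_\tau)$ in $P(O)$ turns a diagonal cycle $z$ into a cycle of $C(O;P)\otimes_\Gamma P(O)$. The slant product with this cycle is a chain map
\[
D_O:P(O)^\vee\longrightarrow C(O;P),
\]
sending degree $i$ to degree $n-i$. If $O'\subset O$ is an open union of simplices, then $z$ restricts to a diagonal cycle on $O'$. The maps $D_O$ and $D_{O'}$ commute with restriction, because $U_\tau\subset O'$ whenever $\tau\subset O'$.

\begin{proposition}\label{prop:duality}
The map $D_O$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
We use induction on the number of simplices of $O$, starting from $O=\emptyset$. Choose $\tau\subset O$ of least dimension $d$, and put $k=n-d$. The sets $O'=O\setminus\tau$, $U=U_\tau$ and $U'=O'\cap U$ are open unions of simplices. There are three cases.

\medskip
a) \emph{$O\ne U$.} The inductive hypothesis applies to $O'$, $U$ and $U'$. Every star in $O$ lies in $O'$ or in $U$, so $D_O$ factors through the restriction $P(O)^\vee\to(P(O')+P(U))^\vee$. This restriction is an equivalence by (H2). The slant product maps the first of the following exact sequences to the second, and the five lemma applies:
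\begin{gather*}
0\to(P(O')+P(U))^\vee\to P(O')^\vee\oplus P(U)^\vee\to P(U')^\vee\to0,\\
0\to C(O;P)\to C(O';P)\oplus C(U;P)\to C(U';P)\to0 .
\end{gather*}

\medskip
b) \emph{$O=U$ and $k\le1$.} All the stars involved are contractible and regular. Fix $x\in\wt U$. The homology of $P(U)^\vee$ is free of rank one, generated in degree $0$ by the class $\xi$ with $\xi[x]=1$. The homology of $C(U;P)$ is free of rank one, generated in degree $n$ by $\sum\rho\otimes[x_\rho]$. Here $\rho$ runs over the one or two $n$-simplices of $U$, and $x_\rho$ is a point over $\rho$ in the sheet of $x$. By the definition of $\delta$, the map $D_U$ takes the first generator to the second, up to sign.

\medskip
c) \emph{$O=U$ and $k\ge2$.} The inductive hypothesis applies to $U'$. It is enough to show that each of the restrictions
\[
H^i(P(U)^\vee)\to H^i(P(U')^\vee),\qquad H_{n-i}(C(U;P))\to H_{n-i}(C(U';P))
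\]
is bijective for $2i\le k-1$ and has zero source for $2i\ge k-1$. For the first restriction this is Lemma \ref{lem:local} together with \eqref{eq:trivial}.

The simplices of $U'$ are the joins $\tau*\rho$, with $\rho$ in the link of $\tau$. The link is the nerve of the cover of $U'$ by the sets $U_{\tau*w}$, with $w$ a vertex. By Lemma \ref{lem:cech}, $\eps$ identifies $C(U';P)$, up to equivalence and a shift by $d+1$, with $P(U')$. Under this identification the connecting map of
\[
0\to\tau\otimes P(U)\to C(U;P)\to C(U';P)\to0
\]
is, up to sign, the map $H_*(P(U'))\to H_*(P(U))$ induced by inclusion. By Lemma \ref{lem:local} this map is onto in every degree. So, with $a=k-1-i$, we have an exact sequence
\[
0\to H_{n-i}(C(U;P))\to H_{n-i}(C(U';P))\cong H_a(P(U'))\to H_a(P(U))\to0 .
\]
If $2i\le k-1$, then $2a\ge k-1$ and the last group is zero. If $2i\ge k-1$, then $2a\le k-1$ and the map onto the last group is bijective. This is what we needed.
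\end{proof}

\subsection{The Witt case}

Let $X$ be a closed oriented Witt space with a map $r:X\to B\Gamma$, and let $z$ be a diagonal cycle on it. Put $\phi_X=\eps(z)\in Q(X)$. By Proposition \ref{prop:diagonal}, the class $[\phi_X]$ is $T$-invariant and independent of $z$. The slant product with $\phi_X$ is $\eps\circ D_X$. By Lemma \ref{lem:cech} and Proposition \ref{prop:duality}, $(P(X),[\phi_X])$ is a symmetric Poincar\'e complex.

\begin{definition}
The symmetric signature $\sigma(X,r)\in L^n(R)$ is the class of $(P(X),[\phi_X])$.
\end{definition}

It is additive under disjoint union and changes sign with the orientation. Independence of the triangulation and stratification is proved in the next Section.

\begin{proposition}\label{prop:manifold}
If $M$ is a closed oriented smooth manifold, smoothly triangulated and trivially stratified, then $\sigma(M,r)$ is Mishchenko's symmetric signature.
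\end{proposition}

\begin{proof}
Here $I(\wt U)=S(\wt U)$ is already free, and the augmentation $P(U)\to S(\wt U)$ is a natural chain equivalence. So we may use $S(\wt U)$ in place of $P(U)$ throughout.

Since stars are contractible, augmenting the coefficients is a quasi-isomorphism from $C(M;S)$ to the simplicial chain complex of $M$. Together with $\eps:C(M;S)\to S(M)$, it gives the usual identification of simplicial and singular homology. Choose a cycle $y\in C(M;S)$ lying over the simplicial fundamental cycle; then $\eps(y)$ represents $[M]$. The map \eqref{eq:AW} takes the class of a point to $\delta$, so $\Delta y$ is a diagonal cycle. Hence $[\phi_M]=[\eps\Delta y]=[\Delta\eps y]=\Delta[M]$.
\end{proof}

\section{Stratified homotopy invariance of the symmetric signature}\label{sec:homotopy}

\begin{proposition}\label{prop:natural}
Let $f:X'\to X$ be a continuous map of degree one between closed oriented Witt spaces of dimension $n$, with $c(f(x))\le c(x)$ for all $x$. Let $r:X\to B\Gamma$ be given, and let $\wt f:\wt X'=f^*\wt X\to\wt X$ be the lift of $f$. Then $\wt f_*[\phi_{X'}]=[\phi_X]$. In particular, if $\wt f$ is an isomorphism on $IH_*$, then $\sigma(X',r\circ f)=\sigma(X,r)$.
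\end{proposition}

\begin{proof}
Let $K'$ and $K$ be the triangulations. Suppose first that $f$ has a simplicial approximation $g:K'\to K$, so that $f(U_\tau)\subset U_{g(\tau)}$ for every simplex $\tau$. We do not need $g$ to respect the strata. Using $g$ on the simplices and $\wt f$ on the coefficients gives a chain map
\[
g_*\otimes\wt f_*:C(X';Q)\longrightarrow C(X;Q),\qquad
\eps\circ(g_*\otimes\wt f_*)=\wt f_*\circ\eps .
\]
Let $z'$ be a diagonal cycle on $X'$. If $g$ maps an $n$-simplex $\tau$ onto an $n$-simplex, then $\wt f_*z'_\tau$ represents $[\wt f(x)]\otimes[\wt f(x)]=\delta$. If $g$ collapses $\tau$, then $g_*\tau=0$. Since $g$ is homotopic to $f$, it takes the simplicial fundamental cycle of $X'$ to that of $X$. Therefore the image of $z'$ is a diagonal cycle on $X$, and Proposition \ref{prop:diagonal} gives $\wt f_*[\phi_{X'}]=[\phi_X]$.

Applied to the identity map, this shows that $[\phi_{X'}]$ is unchanged when $K'$ is subdivided. After enough subdivisions $f$ has a simplicial approximation, so the equality holds in general. If $\wt f$ is an isomorphism on $IH_*$, then $P(X')\to P(X)$ is a chain equivalence, and the last assertion follows.
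\end{proof}

\begin{corollary}\label{cor:choices}
The class $\sigma(X,r)$ depends on the triangulation and stratification only through the PL structure of $X$.
\end{corollary}

\begin{proof}
Compare two choices with the skeletal stratification of a common subdivision, using (H1) and Proposition \ref{prop:natural} for the identity map.
\end{proof}

\begin{corollary}\label{cor:homotopy}
If $f:X'\to X$ is a stratified homotopy equivalence of degree one, then $\sigma(X',r\circ f)=\sigma(X,r)$.
\end{corollary}

\begin{proof}
Let $h$ be a stratified homotopy inverse of $f$. Pulling back $\wt X$ successively along $f$, $h$ and $f$ gives maps $\wt X_3\to\wt X_2\to\wt X'\to\wt X$. By homotopy lifting, the composite of any two consecutive maps is homotopic, through $c$-preserving maps, to an isomorphism of coverings. Both composites are thus isomorphisms on $IH_*$, and hence so are all three maps. Now apply Proposition \ref{prop:natural}.
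\end{proof}

\section{Invariance under Witt bordism}\label{sec:bordism}

Let $W$ be a compact oriented PL pseudomanifold of dimension $n+1$, with collared boundary $Y$ and with Witt interior. These are the bordisms that define Siegel's groups $\Omega_n^{\Witt}(B\Gamma)$.

\begin{theorem}\label{thm:bordism}
For every map $r:W\to B\Gamma$ we have $\sigma(Y,r|_Y)=0$.
\end{theorem}

\begin{proof}
Triangulate $(W,Y)$ by $(K_W,K_Y)$, and attach a cone with vertex $v$ to form $K=K_W\cup v*K_Y$. Put
\[
O=|K|\setminus\{v\},\qquad N=U_v\setminus\{v\}=Y\times(0,1).
\]
The space $O$ is $W$ with an open collar attached, so it is PL homeomorphic to the interior of $W$. With the skeletal stratification and the covering induced by $r$, it is a Witt domain. By Corollary \ref{cor:choices} we may give $Y$ the skeletal stratification too. For $F=P$ or $Q$, set
\[
A(F)=\bigoplus_{\rho\in K_W}\rho\otimes F(U_\rho),\qquad
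B(F)=\bigoplus_{\rho\in K_Y}\rho\otimes F(U_{v*\rho}),
\]
with stars taken in $K$. These are the complexes of Lemma \ref{lem:cech} for covers of $O$ and $N$ with nerves $K_W$ and $K_Y$. The inclusions $U_{v*\rho}\subset U_\rho$ give a chain map $B(F)\to A(F)$. The elements of $C(O;F)$ are the sums $a+v*b$ with $a\in A(F)$ and $b\in B(F)$, and
\[
\pa(a+v*b)=\pa a+b-v*\pa b .
\]
So $C(O;F)$ is the mapping cone of $B(F)\to A(F)$. By Lemma \ref{lem:cech}, $P(N)$ and $P(O)$ are homotopy finite, and $\eps$ induces an equivalence
\begin{equation}\label{eq:cone}
C(O;P)\longrightarrow\Cone\bigl(P(N)\to P(O)\bigr).
\end{equation}

Write a $T$-invariant diagonal cycle on $O$ as $a-v*b$, so that $\pa a=b$ in $A(Q)$ and $\pa b=0$. Put $\Phi=\eps(a)\in Q(O)$ and $\phi=\eps(b)\in Q(N)$. These chains are $T$-invariant, and $\pa\Phi$ is the image of $\phi$. Up to the sign convention for cones, the slant product with $(\Phi,\phi)$ is $D_O$ followed by \eqref{eq:cone}. By Proposition \ref{prop:duality}, we have a Poincar\'e pair with boundary $(P(N),\phi)$.

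It remains to identify this boundary. As a stratified space, $U_{v*\rho}$ is the product of $(0,1)$ with the star of $\rho$ in $Y$. The inclusion $j$ of $Y\times\{\frac12\}$ in $N$ therefore induces a chain equivalence $P(Y)\to P(N)$ and a quasi-isomorphism $C(Y;Q)\to B(Q)$. Choose a cycle $z$ with $j_*z$ homologous to $b$. The fundamental cycle of $O$ is $[W]-v*[Y]$, so the coefficients of the $n$-simplices in $b$ represent $\delta$. The same is then true of $z$. Thus $z$ is a diagonal cycle on $Y$, and $j_*[\phi_Y]=[\phi]$.
\end{proof}

Together with additivity, the Theorem shows that the symmetric signature is a homomorphism
\begin{equation}\label{eq:sigma}
\sigma:\Omega_n^{\Witt}(B\Gamma)\longrightarrow L^n(\bbQ\Gamma).
\end{equation}

\begin{theorem}[Siegel \cite{Siegel}]\label{thm:siegel}
Witt bordism is a homology theory. Its coefficient group is $\bbZ$ in degree $0$, the Witt group of $\bbQ$ in positive degrees divisible by $4$, and zero in all other degrees. The isomorphism is given by the intersection form.
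\end{theorem}

\begin{corollary}\label{cor:siegel}
Every element of $\Omega_n^{\Witt}(B\Gamma)$ has a positive multiple that is represented by a closed oriented smooth manifold.
\end{corollary}

\begin{proof}
Rationally, the Witt group of $\bbQ$ is detected by the signature. The complex projective spaces then show that $\Omega_*^{\mathrm{SO}}\otimes\bbQ\to\Omega_*^{\Witt}\otimes\bbQ$ is onto for a point. A rational homology theory is naturally ordinary homology tensored with its coefficients, so the map is onto for $B\Gamma$.
\end{proof}

\section{The L-class and the higher signatures}

We use the homology L-class $L_*(X)\in H_*(X;\bbQ)$ of Goresky--MacPherson \cite{GM1} and Siegel \cite{Siegel}, computed as usual in a triangulation. Let $2k-1>n$. By Serre's theorem, $H^k(X;\bbQ)$ is spanned by the pull-backs of the generator under PL maps $u:X\to S^k$. The value of $L_k(X)$ on such a class is the signature of a generic fibre of $u$. The remaining components are obtained by first multiplying $X$ by a sphere of large dimension. For a smooth manifold, Thom's construction identifies $L_*$ with the Poincar\'e dual of the Hirzebruch class.

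\begin{definition}
The higher signatures of $(X,r)$ are the numbers $\langle\alpha,r_*L_*(X)\rangle$, for $\alpha\in H^*(B\Gamma;\bbQ)$.
\end{definition}

If $Y=\pa W$, then $L_*(Y)$ maps to zero in $H_*(W;\bbQ)$. Indeed, after multiplying by a sphere it suffices to test this on PL maps $u:W\to S^k$. A generic fibre of $u$ is a Witt null-bordism of the corresponding fibre of $u|_Y$, which therefore has signature zero. So we have the familiar homomorphism
\begin{equation}\label{eq:ell}
\ell:\Omega_n^{\Witt}(B\Gamma)\longrightarrow H_*(B\Gamma;\bbQ),\qquad \ell[X,r]=r_*L_*(X).
\end{equation}

\section{The assembly map and the main theorem}

The assembly map enters only through the following classical result on smooth manifolds; see \cite{Kasparov}, and also \cite{HR}.

\begin{theorem}[Mishchenko, Kasparov]\label{thm:MK}
There is a homomorphism $L^n(\bbQ\Gamma)\to K_n(C_r^*\Gamma)\otimes\bbQ$ with the following property. Let $M$ be a closed oriented smooth $n$-manifold with a map $s:M\to B\Gamma$, and let $[\eth_M]\in K_n(M)$ be the class of its signature operator. Then Mishchenko's symmetric signature of $(M,s)$ is sent to a nonzero multiple of $\beta(s_*[\eth_M])$.
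\end{theorem}

By the Atiyah--Singer theorem, $\ch[\eth_M]$ agrees with $L_*(M)$ up to a nonzero factor in each degree. We can now prove the theorem of \cite{ALMP}, which is the case of the following statement where $\Gamma=\pi_1(X)$ and $r$ classifies the universal cover.

\begin{theorem}\label{thm:main}
Suppose that $\beta:K_*(B\Gamma)\to K_*(C_r^*\Gamma)$ is rationally injective. Let $f:X'\to X$ be an orientation preserving stratified homotopy equivalence of closed oriented Witt spaces, and let $r:X\to B\Gamma$ be continuous. Then
\[
\langle\alpha,(r\circ f)_*L_*(X')\rangle=\langle\alpha,r_*L_*(X)\rangle
\qquad\text{for all }\alpha\in H^*(B\Gamma;\bbQ).
\]
\end{theorem}

\begin{proof}
Put $y=[X,r]-[X',r\circ f]\in\Omega_n^{\Witt}(B\Gamma)$. We must show that $\ell(y)=0$.
\begin{enumerate}
\item By Corollary \ref{cor:homotopy}, $\sigma(y)=0$.
\item By Corollary \ref{cor:siegel}, $my=[M,s]$ for some integer $m\geq1$ and some closed oriented smooth manifold $M$.
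\item By \eqref{eq:sigma} and Proposition \ref{prop:manifold}, Mishchenko's symmetric signature of $(M,s)$ is $m\,\sigma(y)=0$.
\item By Theorem \ref{thm:MK} and the hypothesis on $\beta$, the class $s_*[\eth_M]$ vanishes rationally. Its Chern character vanishes too, so $s_*L_*(M)=0$.
\item By \eqref{eq:ell}, $m\,\ell(y)=s_*L_*(M)=0$, and hence $\ell(y)=0$.\qedhere
\end{enumerate}
\end{proof}

\section{Epilogue}

We return to the list of the Introduction and record where each item was proved.

\begin{enumerate}
\item The diagonal cycle exists and is unique up to homology.\\
\emph{This is Proposition \ref{prop:diagonal}.}
\item It defines a symmetric signature extending Mishchenko's.\\
\emph{These are Propositions \ref{prop:duality} and \ref{prop:manifold}.}
\item The symmetric signature is a stratified homotopy invariant.\\
\emph{This is Corollary \ref{cor:homotopy}.}
\item It is a Witt bordism invariant.\\
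\emph{This is Theorem \ref{thm:bordism}.}
\item Rational injectivity of $\beta$ implies the stratified homotopy invariance of the higher signatures.\\
\emph{This is Theorem \ref{thm:main}.}
\end{enumerate}

About singular spaces, items (1)--(4) use only the facts (H1)--(H4). Item (5) adds the definition of the L-class, Siegel's theorem and the classical theorem for smooth manifolds. The analytic results of \cite{ALMP} on the signature operator of a Witt space are neither used nor reproved here.

\end{document}
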